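\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\title[Circle actions on rational projective spaces]{Circle actions on rational projective spaces: from Pell's equation to Pontryagin classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57S15, 57R20, 57R65, 11D09}
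\keywords{Circle actions, complete intersections, localization, Pell's equation, Petrie's conjecture, Pontryagin classes.}

\begin{document}

\begin{abstract}
Petrie conjectured that a homotopy $\C P^n$ with a smooth circle action has the standard Pontryagin class, and Dessai and Wiemeler asked which complete intersections carry such an action. We solve the rational form of both problems in complex dimension seven: every rational Pontryagin class occurs on a closed simply connected manifold that has a circle action and the rational cohomology ring of $\C P^7$. We also show, for each $n\geq 7$ with $n\equiv 3 \pmod 4$, that the first Pontryagin class of a rational $\C P^n$ with a circle action has no lower bound, even for spin manifolds. The actions fix only two-spheres, and their weights come from Pell equations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

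\subsection{Motivation}
This paper concerns the restrictions that a smooth circle action puts on the Pontryagin classes of a manifold whose cohomology resembles that of a complex projective space.

Petrie \cite{Pe1} conjectured that a closed manifold homotopy equivalent to $\C P^n$ can carry a non-trivial smooth circle action only if its Pontryagin class is $(1+x^2)^{n+1}$, where $x$ generates the second cohomology group. He proved this for effective actions of an $n$-dimensional torus \cite{Pe2}. The cases $n=3$ and $n=4$ are due to Dejter \cite{Dej} and James \cite{Ja}, and Hattori \cite{Ha} treated a further class of actions by means of $\mathrm{Spin}^c$ Dirac operators. Using twisted elliptic genera, Dessai \cite{De} bounded the first Pontryagin class from below when the circle action extends to a suitable $\mathrm{Pin}(2)$-action with a fixed point.

Dessai and Wiemeler \cite{DW} posed the corresponding problem for complete intersections. In odd complex dimension these have the same even rational cohomology as $\C P^n$. The authors showed that in complex dimension three only $\C P^3$ and the quadric admit a circle action, by excluding $p_1=\beta x^2$ with $\beta\leq0$ for a class of six-manifolds \cite[Theorem 3.3]{DW}. They also showed, again with twisted elliptic genera, that in each odd dimension only finitely many complete intersections admit an effective action of a two-dimensional torus.

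In a given dimension, only finitely many complete intersections have $p_1=\beta x^2$ with $\beta$ above a given bound. A lower bound for $\beta$ that needed only a circle would therefore extend the last result to circle actions. Since the localization formula and the index theorem are statements in rational cohomology, one is led to the following rational form of both problems. It is implicit in the papers above rather than stated there.

We call a closed, simply connected, smooth manifold $M$ a \emph{rational $\C P^n$} if $H^*(M;\Q)\cong H^*(\C P^n;\Q)$ as graded rings. Then $H^2(M;\Z)$ is infinite cyclic, and $x$ denotes a generator.

\begin{question}\label{main question}
Which classes $1+\beta_1x^2+\beta_2x^4+\cdots$ occur as the rational Pontryagin class of a rational $\C P^n$ with a non-trivial smooth circle action? In particular, is $\beta_1$ bounded below in terms of $n$?
\end{question}

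For example, $\beta_1=n+1$ for $\C P^n$ and $\beta_1=n-2$ for an odd-dimensional quadric. A negative value, $\beta_1=-\frac{13}{11}$, is taken by the Mukai--Umemura threefold \cite{MU}.

\subsection{Complex dimension seven}
Our first result answers Question \ref{main question} completely for $n=7$: there is no restriction at all.

\begin{thm}\label{main seven}
For all $\beta_1,\beta_2,\beta_3\in\Q$ there is a rational $\C P^7$, denoted by $M$, with
\[
p(M)=1+\beta_1x^2+\beta_2x^4+\beta_3x^6\quad\text{in }H^*(M;\Q)
\]
and with an effective smooth circle action whose fixed point set consists of four two-spheres.
\end{thm}

The consequence for the two problems above is as follows.

\begin{corollary}\label{main corollary}
Let $X$ be a closed smooth manifold homotopy equivalent to $\C P^7$, or a complete intersection of complex dimension seven. Then there are a closed simply connected manifold $M$ with an effective smooth circle action and an isomorphism of graded rings $H^*(X;\Q)\to H^*(M;\Q)$ which maps a generator of $H^2(X;\Z)$ to a generator of $H^2(M;\Z)$ and maps $p(X)$ to $p(M)$.
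\end{corollary}

\begin{rmk}
We control neither the torsion in the homology of $M$ nor the number $\int_Mx^7$. Our results therefore decide neither Petrie's conjecture itself nor the question of Dessai and Wiemeler for actual complete intersections. They do show that in this dimension neither problem can be solved by an obstruction that depends only on the rational cohomology ring, the class $x$ and the rational Pontryagin classes.
\end{rmk}

\subsection{Spin manifolds in higher dimensions}
The second part of Question \ref{main question} has a negative answer in infinitely many dimensions. This remains so for spin manifolds, to which the index theoretic methods apply.

\begin{thm}\label{main spin}
Let $n=4s-1$ with $s\geq2$, and let $\rho$ be a positive integer which is not a square. Then there is a spin rational $\C P^n$, denoted by $M$, with
\[
p_1(M)=-\rho\,x^2\quad\text{in }H^4(M;\Q)
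\]
and with an effective smooth circle action whose fixed point set consists of $2s$ two-spheres. Moreover, the rational classes $p_m(M)$ vanish for $1<m<s$, and they can be prescribed arbitrarily for $s\leq m\leq 2s-2$.
\end{thm}

Both proofs rest on one observation. On a rational $\C P^n$, each equivariant Pontryagin class is a polynomial in the equivariant lift of $x$. A fixed two-sphere records a value of this polynomial and its derivative there. The value depends on the weights, and making the values lie on a quadratic polynomial with prescribed leading coefficient leads to a Pell equation. The derivative depends linearly on the degrees of the normal line bundles. These degrees can be varied if one isotropy submanifold of dimension four passes through all the fixed spheres, and we gain further freedom by letting some spheres induce opposite orientations on it.

Two points in the literature are close to this. Petrie's exotic actions on $\C P^3$ \cite{Pe1} already exploit coprime weights that do not occur in the linear model. Han, Li, Liu and Shen \cite{HLLS} recently used fixed surfaces to construct semifree circle actions on six-manifolds with $b_2=2$ and with a prescribed cubic form and first Pontryagin class. Our topological tools are classical: the description of four-manifolds with circle action by their orbit spaces \cite{Fi}, the bordism method of Conner and Floyd \cite{CF}, and rational surgery in the manner of Barge \cite{Ba} and Sullivan \cite{Su}.

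\subsection{Outline of the paper}
Section \ref{background} collects the facts that we use about equivariant cohomology, bordism and surgery. In Section \ref{data} we write down the equations for the fixed point data and solve them, in Proposition \ref{data seven} for Theorem \ref{main seven} and in Proposition \ref{data spin} for Theorem \ref{main spin}. Section \ref{manifolds} turns these solutions into manifolds. We build a neighborhood of the non-free orbits in Subsection \ref{neighborhood}, close it up in Subsection \ref{closing}, and remove the unwanted cohomology in Subsection \ref{surgery}. The main results are proved in Subsection \ref{proofs}.

\section{Background}\label{background}

\subsection{Circle actions and equivariant cohomology}
We write $T=S^1$, and $\C_\alpha$ for its representation of weight $\alpha\in\Z$. All actions are smooth. Homology and cohomology have rational coefficients unless others are indicated. The Borel construction of a $T$-space $X$ is $X_T$, and $H_T^*(X)=H^*(X_T)$ is a module over $H^*(BT)=\Q[u]$. The \emph{singular set} of an action is the set of points with non-trivial stabilizer.

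Let $U$ be a compact oriented $T$-manifold of dimension $2n$ such that $T$ acts freely on $\partial U$. Let $F$ run over the fixed components, and let $e(\nu_F)$ be the equivariant Euler class of the normal bundle. If $\partial U$ is empty, the localization formula \cite{AB,BV} states that
\begin{equation}\label{ABBV}
\int_U\gamma=\sum_F\int_F\frac{\gamma}{e(\nu_F)}\qquad\text{for }\gamma\in H_T^*(U).
\end{equation}
In general, Kalkman's version \cite{Ka} gives
\begin{equation}\label{Kalkman}
\int_{\partial U/T}\gamma=\pm\,u\sum_F\int_F\frac{\gamma}{e(\nu_F)}\qquad\text{for }\gamma\in H_T^{2n-2}(U).
\end{equation}

If $(X,A)$ is a finite $T$-CW pair and $A$ contains all fixed points, then
\begin{equation}\label{orbit space}
H_T^*(X,A)\cong H^*(X/T,A/T).
\end{equation}
This also holds with $\Z_2$-coefficients if the stabilizers outside $A$ have odd order; see \cite{Br}.

\subsection{Pontryagin classes and power sums}
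Write formally $p=\prod_j(1+y_j^2)$ and set $\sigma_m:=\sum_jy_j^{2m}$. By Newton's identities, prescribing the rational classes $p_1,\dots,p_m$ is equivalent to prescribing $\sigma_1,\dots,\sigma_m$. In particular, the conditions $p_2=\dots=p_m=0$ are equivalent to $\sigma_j=p_1^j$ for $j\leq m$. We write $\sigma_m^T$ and $w_2^T$ for the equivariant classes of the tangent bundle of a $T$-manifold.

\subsection{Bordism and surgery}
Let $B\to BSO$ be a fibration with $B$ simply connected. A \emph{$B$-structure} on an oriented manifold $Z$ is a lift $f\colon Z\to B$ of its stable tangent bundle. We use the following standard facts.

\begin{enumerate}
\item[(S1)] If $Z$ is closed and $f_*[Z]=0$ in $H_*(B;\Q)$, then a disjoint union of finitely many copies of $Z$ bounds a manifold with $B$-structure \cite{St}.
\item[(S2)] If $1\leq j$ and $2j<\dim Z$, then each element of $\pi_{j+1}(B,Z)$ can be killed by a surgery on an embedded $j$-sphere, with the $B$-structure extending over the trace \cite[Theorem 1.1]{Wa}, \cite[Lemma 2]{Kr}.
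\item[(S3)] If $Z$ is simply connected and $H_i(B,Z)=0$ for $i\leq j$, then $\pi_{j+1}(B,Z)\otimes\Q\to H_{j+1}(B,Z)$ is onto. This is the relative Hurewicz theorem, applied after rationalization.
\end{enumerate}

\section{From Diophantine equations to fixed point data}\label{data}

Throughout, $s\geq2$, $k:=2s-1$ and $n:=2k+1=4s-1$.

\subsection{The equations}
Let $a_1,\dots,a_s$ be distinct positive integers, which we call \emph{levels}. For each $i$ let $\W_i$ be a set of $2k$ positive integers, called \emph{weights}. Put
\[
R(X):=\prod_{i=1}^s(X^2-a_i^2),\qquad \pi_i:=\prod_{v\in\W_i}v.
\]

\begin{defin}\label{def data}
A \emph{system of fixed point data} consists of such levels and weights, a rational number $D>0$, rational numbers $t_{i,v}$ for $v\in\W_i$, and even polynomials $q_1,\dots,q_k\in\Q[X]$ with $\deg q_m\leq2m$. With $\xi_i:=D\pi_i/R'(a_i)^2$, we require for all $i$ and all $1\leq m\leq k$ that
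\begin{align}
\sum_{v\in\W_i}v^{2m}&=q_m(a_i),\label{values}\\
\sum_{v\in\W_i}t_{i,v}&=\xi_ia_i\frac{R''(a_i)}{R'(a_i)},\label{euler}\\
\sum_{v\in\W_i}v^{2m}t_{i,v}&=\frac{\xi_ia_i}{2m}\,q_m'(a_i).\label{derivatives}
\end{align}
We write $b_m$ for the coefficient of $X^{2m}$ in $q_m$, and we set
\[
c_{i,v}:=\frac{v\,t_{i,v}}{a_i},\qquad \delta_{i,v}:=\xi_i-t_{i,v}.
\]
\end{defin}

Multiplying $D$ and all $t_{i,v}$ by one positive integer gives a new system, which we call a \emph{multiple} of the old one. It has the same polynomials $q_m$ and satisfies the same homogeneous linear relations among the $\delta_{i,v}$. After passing to a multiple, \emph{all $\xi_i$ and $c_{i,v}$ are even integers}, and we assume this whenever we use a system geometrically.

To such a system we attach $2s$ oriented two-spheres $F_i^\pm$ with trivial $T$-action. The sphere $F=F_i^\pm$ carries the following equivariant complex line bundles:
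\begin{itemize}
\item a bundle $\LL$ of weight $a_F:=\pm a_i$ and degree $\xi_F:=\xi_i$;
\item for each $v\in\W_i$, a bundle $\ell_{F,v}$ of weight $v$ and degree $c_{F,v}:=\pm c_{i,v}$.
\end{itemize}
We put $\nu_F:=\bigoplus_v\ell_{F,v}$. Its total space is an oriented $T$-manifold of dimension $2n$. We write $x$ for the equivariant first Chern class of $\LL$, and $q_m(x,u):=u^{2m}q_m(x/u)$.

\begin{lemma}\label{local}
For a system of fixed point data the following holds.
\begin{enumerate}
\item On the total space of each $\nu_F$ we have $\sigma_m^T=q_m(x,u)$ for $1\leq m\leq k$.
\item Let $g\in\Q[X]$ have degree at most $n$. After setting $u=1$, the sum $\sum_F\int_Fg(x)/e(\nu_F)$ over the $2s$ spheres equals $D$ times the coefficient of $X^n$ in $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z$ be the positive generator of $H^2(F;\Z)$ and set $u=1$. Then $x=a_F+\xi_Fz$ and $z^2=0$, so
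\[
\sigma_m^T=\sum_vv^{2m}+2m\sum_vv^{2m-1}c_{F,v}\,z,\qquad q_m(x)=q_m(a_F)+\xi_Fq_m'(a_F)\,z.
\]
For $F=F_i^+$ these agree by \eqref{values} and \eqref{derivatives}. For $F=F_i^-$ they then agree because $q_m$ is even.

Similarly, since $R$ is even, \eqref{euler} gives $\sum_vc_{F,v}/v=\xi_FR''(a_F)/R'(a_F)$ for both signs. Hence
\begin{align*}
\int_F\frac{g(x)}{e(\nu_F)}&=\frac1{\pi_i}\Big(\xi_Fg'(a_F)-g(a_F)\sum_v\frac{c_{F,v}}v\Big)\\
&=\frac{D}{R'(a_F)^2}\Big(g'(a_F)-g(a_F)\frac{R''(a_F)}{R'(a_F)}\Big).
\end{align*}
This is $D$ times the residue of $g/R^2$ at $a_F$. As $R^2$ is monic of degree $n+1$, the residues add up to the coefficient of $X^n$ in $g$.
\end{proof}

\subsection{Solutions in complex dimension seven}

\begin{prop}\label{data seven}
Let $s=2$ and $b_1,b_2,b_3\in\Q$. There is a system of fixed point data with these leading coefficients and with the following properties.
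\begin{enumerate}
\item $\W_i=\{1,2,3,4,W_i,W_i'\}$, where $W_i,W_i'>1$ are coprime to each other and to $6$. Every element of $\W_i$ divides $a_i$.
\item $\delta_{i,W_i}=\delta_{i,W_i'}=0$ for $i=1,2$.
\item $\epsilon_1\delta_{1,3}+\epsilon_2\delta_{2,3}=0$, where $\epsilon_i\in\{\pm1\}$ is congruent to $W_iW_i'$ modulo $3$.
\end{enumerate}
\end{prop}

\begin{proof}
We first choose levels and weights as in (1) such that $\pi_1\neq\pi_2$ and
\begin{equation}\label{conic}
W_1^2+W_1'^2-b_1a_1^2=W_2^2+W_2'^2-b_1a_2^2.
\end{equation}
If $b_1=0$, take $(W_1,W_1')=(7,19)$ and $(W_2,W_2')=(11,17)$, and let $a_1,a_2$ be distinct positive common multiples of all weights. If $b_1\neq0$, choose a positive multiple $l$ of $60$ such that $t:=-b_1l^2$ is an integer divisible by $30$, and put
\[
W_1'=W_2'=5,\quad W_1=7\,|1+4t|,\quad W_2=7,\quad a_1=l\,W_1,\quad a_2=l\,|3+4t|\,W_2.
\]
Then \eqref{conic} follows from the identity $(1+t)(1+4t)^2=1+t(3+4t)^2$. Since $t$ is a non-zero integer, $W_1\neq W_2$ and $a_1\neq a_2$.

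By \eqref{conic} there is a polynomial $q_1=b_1X^2+\mathrm{const}$ satisfying \eqref{values}. For $m=2,3$ let $r_m$ be the even polynomial of degree at most two with $r_m(a_i)=\sum_{v\in\W_i}v^{2m}$. With a parameter $\tau\in\Q$, put
\[
q_2:=r_2+b_2R,\qquad q_3:=r_3+(b_3X^2+\tau)R.
\]
Then \eqref{values} holds for every $\tau$.

Let $D=1$ and $t_{i,W_i}=t_{i,W_i'}=\xi_i$, so that (2) holds. For each $i$, equations \eqref{euler} and \eqref{derivatives} are now four linear equations for $t_{i,1},\dots,t_{i,4}$. Their matrix is the Vandermonde matrix of $1,4,9,16$, so they have a unique solution.

The parameter $\tau$ enters only the equation with $m=3$. Combining the four equations with the coefficients of $(Y-1)(Y-4)(Y-16)$ as multipliers shows that $t_{i,3}$ is an affine function of $\tau$, with slope
\[
-\frac{\xi_ia_iR'(a_i)}{280\cdot6}=\frac{(-1)^{i}\,\pi_i}{3360\,(a_1^2-a_2^2)}.
\]
Thus the slope of $\epsilon_1\delta_{1,3}+\epsilon_2\delta_{2,3}$ is a non-zero multiple of $\epsilon_1\pi_1-\epsilon_2\pi_2\neq0$. We choose $\tau$ so that (3) holds.
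\end{proof}

\subsection{Solutions with odd weights}
For Theorem \ref{main spin} we need solutions of Pell's equation with prescribed signs modulo many primes.

\begin{lemma}\label{pell}
Let $\rho$ be a positive integer which is not a square. There are a unit $\theta>1$ of norm one in $\Z[\sqrt\rho]$, congruent to $1$ modulo $2$, and disjoint sets $\Pp_+,\Pp_-$ of $k-1$ odd primes each, such that $\theta\equiv\pm1\pmod w$ for all $w\in\Pp_\pm$.
\end{lemma}

\begin{proof}
A power of a fundamental solution of Pell's equation gives a unit $\theta=m+l\sqrt\rho>1$ of norm one with $\theta\equiv1\pmod{18}$. Writing $\theta^3=m'+l'\sqrt\rho$, we have
\[
m'-1=(m-1)(2m+1)^2,\qquad m'+1=(m+1)(2m-1)^2,\qquad l'=l(2m+1)(2m-1).
\]
As $m>1$ and $m\equiv1\pmod 9$, each of the numbers $2m\pm1$ has a prime factor $w_\pm\geq5$. Then $\theta^3\equiv\pm1\pmod{w_\pm}$. On the other hand $\theta\not\equiv\pm1\pmod{w_\pm}$, since otherwise $w_\pm$ would divide $3$.

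So cubing $\theta$ keeps all existing congruences $\theta\equiv\pm1$ and adds at least one new prime for each sign. We cube $k-1$ times.
\end{proof}

Put $\Pp:=\Pp_+\cup\Pp_-$. For $1\leq i\leq s$ define $\epsilon_{i,w}:=1$ if $w\in\Pp_+$, and $\epsilon_{i,w}:=(-1)^i$ if $w\in\Pp_-$.

\begin{prop}\label{data spin}
Let $\rho$ be as in Lemma \ref{pell} and let $b_s,\dots,b_{k-1}\in\Q$. There is a system of fixed point data with these leading coefficients, with $b_m=(-\rho)^m$ for $m<s$, and with the following properties.
\begin{enumerate}
\item $\W_i=\{1,W_i\}\cup\Pp$, where $W_i>1$ is odd and coprime to all $w\in\Pp$. Every element of $\W_i$ divides $a_i$.
\item $\delta_{i,W_i}=0$ for all $i$.
\item For $w\in\Pp$, the residue of $\epsilon_{i,w}W_i$ modulo $w$ does not depend on $i$, and $\sum_i\epsilon_{i,w}\delta_{i,w}=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\theta^i=m_i+l_i\sqrt\rho$ for $1\leq i\leq s$, and put
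\[
L:=m_1\cdots m_s,\qquad W_i:=L/m_i,\qquad a_i:=l_iW_i.
\]
The $m_i$ are odd, distinct and greater than one. For $w\in\Pp$ we have $w\mid l_i$ and $m_i\equiv\epsilon_{i,w}\pmod w$. This gives (1), and also $\epsilon_{i,w}W_i\equiv L\pmod w$. Pell's equation gives
\[
W_i^2+\rho a_i^2=W_i^2(1+\rho l_i^2)=L^2,
\]
so the $a_i$ are distinct. Equation \eqref{values} therefore holds for $m\leq k-1$ if we define
\[
q_m:=1+\sum_{w\in\Pp}w^{2m}+(L^2-\rho X^2)^m+
\begin{cases}
0&\text{if }m<s,\\
\big(b_m-(-\rho)^m\big)X^{2m-2s}R&\text{if }s\leq m\leq k-1.
\end{cases}
\]

Let $D=1$ and $t_{i,W_i}=\xi_i$. Consider the linear system in the unknowns $t_{i,v}$, $v\in\{1\}\cup\Pp$, which consists of \eqref{euler}, of \eqref{derivatives} for $m\leq k-1$, and of the equations $\sum_i\epsilon_{i,w}\delta_{i,w}=0$. We claim that its rows are linearly independent, so that it has a rational solution.

A linear relation among the rows amounts to polynomials $\Phi_1,\dots,\Phi_s$ of degree at most $k-1$ and numbers $\lambda_w$ such that
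\[
\Phi_i(1)=0,\qquad\Phi_i(w^2)=\epsilon_{i,w}\lambda_w\quad\text{for all $i$ and all }w\in\Pp.
\]
For $i<s$, the polynomial $\Phi_i-\Phi_{i+1}$ vanishes at $1$ and at the squares of the $k-1$ elements of $\Pp_+$, so it is zero. Likewise $\Phi_i+\Phi_{i+1}$ vanishes at $1$ and at the squares of the elements of $\Pp_-$, so it is zero. Hence all $\Phi_i$ and $\lambda_w$ vanish, which proves the claim.

It remains to define $q_k$. For $m=k$, equations \eqref{values} and \eqref{derivatives} prescribe the values and derivatives, at the $s$ points $a_i^2$, of a polynomial in $X^2$ of degree at most $k=2s-1$. Hermite interpolation provides it.
\end{proof}

\begin{exm}
Let $s=2$ and $\rho=2$. The unit $\theta=19601+13860\sqrt2$ is congruent to $1$ modulo $2$, $5$ and $7$, and to $-1$ modulo $3$ and $11$. We obtain the weights $\{1,3,5,7,11,W_i\}$ with
\[
W_1=768398401,\quad W_2=19601,\quad a_1=13860\,W_1,\quad a_2=a_1+13860.
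\]
These lead to a spin rational $\C P^7$ with $p_1=-2x^2$.
\end{exm}

\section{From fixed point data to manifolds}\label{manifolds}

We fix a system given by Proposition \ref{data seven} or by Proposition \ref{data spin}. We call the latter the \emph{odd case}.

\subsection{A neighborhood of the singular set}\label{neighborhood}
We shall use several copies of the spheres $F_i^\pm$. For such a copy $F$, let $P_F\subset\nu_F$ be the polydisc bundle given by $|z_v|\leq1$ for all $v$, where $z_v$ denotes the component in $\ell_{F,v}$. For a line bundle $\ell$ we identify $\ell^{-1}$ with the conjugate of $\ell$, so that both have the same underlying real bundle.

Let $\F$ be a finite non-empty family of copies, divided into pairs of the form $\{F_i^+,F_i^-\}$. Let $w>1$ be a weight of each $F\in\F$ which divides all $a_F$. Suppose that the other weights of each $F$ are enumerated as $v_1(F),\dots,v_{2k-1}(F)$ and given signs $\eta_j(F)=\pm1$, in the same way for the two members of a pair. We put $\epsilon_F:=\prod_j\eta_j(F)$, and we call $\F$ \emph{$w$-balanced} if
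\begin{enumerate}
\item[(B1)] for each $j$, the residue of $\eta_j(F)v_j(F)$ modulo $w$ does not depend on $F$;
\item[(B2)] $\sum_{F\in\F}\epsilon_F\big(\xi_F-a_Fc_{F,w}/w\big)=0$.
\end{enumerate}
Note that the bracket in (B2) equals $\delta_{i,w}$ for both $F_i^+$ and $F_i^-$.

\begin{lemma}\label{bridge}
Let $\F$ be $w$-balanced, and let $Q$ be the three-sphere with one open ball removed for each $F\in\F$. There is a principal $T/\Z_w$-bundle $Y\to Q$ whose boundary is the union of the unit circle bundles of the $\ell_{F,w}$, with the following properties.
\begin{enumerate}
\item The pull-backs of $\LL$ to $\partial Y$ extend to an equivariant line bundle on $Y$. For each $j$, so do the pull-backs of the bundles $\ell_{F,v_j(F)}^{\eta_j(F)}$; call the extension $\lambda_j$.
\item Let $H\to Y$ be the polydisc bundle of radius $\frac12$ in $\bigoplus_j\lambda_j$. Attach it to the $P_F$ along the sets $\{|z_w|=1,\ |z_v|\leq\frac12\text{ for }v\neq w\}$. Then the orientations of the $P_F$ extend over $H$.
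\end{enumerate}
\end{lemma}

\begin{proof}
Identify each boundary sphere of $Q$ with the corresponding $F$ by a diffeomorphism of degree $\epsilon_F$. Line bundles of degrees $d_F$ on the spheres $F$ extend over $Q$ if and only if $\sum_F\epsilon_Fd_F=0$. This holds for $d_F=c_{F,w}$, because the two members of each pair cancel. We obtain $Y$.

Now consider equivariant line bundles on the spheres $F$, of degrees $d_F$ and of weights $\alpha_F$ congruent to a fixed integer $\alpha$ modulo $w$. Pull them back to $\partial Y$ and tensor with $\C_{-\alpha}$. Then $\Z_w$ acts trivially on them. Since $\ell_{F,w}$ is equivariantly trivial over its own circle bundle, they descend to bundles of degrees $d_F-(\alpha_F-\alpha)c_{F,w}/w$ on the spheres $F$. Hence they extend over $Y$ provided that
\[
\sum_F\epsilon_F\big(d_F-\alpha_Fc_{F,w}/w\big)=0.
\]
For $\LL$ this is (B2). For the bundles $\ell_{F,v_j(F)}^{\eta_j(F)}$, whose weights are congruent by (B1), the two members of each pair cancel. This proves (1).

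The union of $Y$ with the disc bundles of the $\ell_{F,w}$ is an orientable four-manifold. We can orient it so that on each disc bundle we get $\epsilon_F$ times the standard orientation. Over the boundary component belonging to $F$, the complex orientation of $\bigoplus_j\lambda_j$ is $\epsilon_F$ times that of $\bigoplus_{v\neq w}\ell_{F,v}$. The two signs cancel, which proves (2).
\end{proof}

\begin{prop}\label{U}
There is a compact connected oriented $T$-manifold $U$ of dimension $2n$, with an equivariant line bundle $\LL$, such that the following holds.
\begin{enumerate}
\item The action on $\partial U$ is free. The singular set is a finite union of closed submanifolds of dimension at most six.
\item The fixed point set consists of equally many copies of each $F_i^\pm$, with the given normal bundles and the given restrictions of $\LL$.
\item $\sigma_m^T=q_m(x,u)$ in $H_T^{4m}(U)$ for $1\leq m\leq k$. In the odd case also $w_2^T=0$.
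\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: the weights greater than two.} In the odd case we take one copy of each $F_i^\pm$ and use the following families. All signs that are not mentioned are $+1$.
\begin{itemize}
\item For $w=W_i$, take the two spheres $F_i^\pm$.
\item For $w\in\Pp$, take all spheres, and give the weight $W_i$ the sign $\epsilon_{i,w}$.
\end{itemize}
These families are balanced by Proposition \ref{data spin}.

In the case of Proposition \ref{data seven} we take two copies of each $F_i^\pm$ and use the following families.
\begin{itemize}
\item For $w=W_i$ and for $w=W_i'$, take the four spheres with index $i$.
\item For $w=3$, take all spheres, and give $W_i$ and $W_i'$ the signs that make them congruent to $1$ modulo $3$.
\item For $w=4$ and each $i$, take the four spheres with index $i$, and give the weight $2$ the sign $-1$ on the second copy of $F_i^+$ and of $F_i^-$.
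\end{itemize}
The first two kinds are balanced by Proposition \ref{data seven}. For the third, (B1) holds because $2\equiv-2\pmod4$, and (B2) holds because the two copies cancel.

In either case we attach the pieces $H$ of Lemma \ref{bridge}, for all these families, to the disjoint union of the $P_F$. The attaching regions are disjoint. After rounding corners we have a compact oriented $T$-manifold $U_0$ with an equivariant line bundle $\LL$. It is connected, because one of the families contains all spheres.

By excision and \eqref{orbit space}, the group $H_T^j(U_0,\bigsqcup P_F)$ is a direct sum of groups $H^j(Q,\partial Q)\cong H_{3-j}(Q)$. These vanish for $j\geq4$ and for $j=2$. So in these degrees the restriction from $U_0$ to the fixed point set is injective, and Lemma \ref{local} gives $\sigma_m^T=q_m(x,u)$ on $U_0$.

In the odd case the same argument applies with $\Z_2$-coefficients. The class $w_2^T$ vanishes on each $F$, since there is an even number of odd weights and all degrees are even. Hence it vanishes on $U_0$. Moreover the weights at each sphere are pairwise coprime. The singular set is therefore the union of the closed four-manifolds formed by the bundles $Y$ and the disc bundles of the $\ell_{F,w}$, and it lies in the interior. We take $U=U_0$.

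\emph{Step 2: the weight two.} In the remaining case $n=7$, and the only non-free orbits in $\partial U_0$ lie in the boundary of $V:=U_0^{\Z_2}$. This is a six-manifold, tangent to the weights $2$ and $4$, and $T/\Z_2$ acts freely on $\partial V$. The normal bundle of $V$ is a sum $\mu_1\oplus\dots\oplus\mu_4$ of equivariant line bundles of odd weights. These bundles and the orientation of $U_0$ orient $V$.

Take sixteen copies of $U_0$, indexed by $\eta\in\{\pm1\}^4$. In the copy $\eta$, write the normal bundle as $\bigoplus_j\mu_j^{\eta_j}$ and multiply the orientation of $V$ by $\eta_1\eta_2\eta_3\eta_4$. The orientation of $U_0$ is unchanged. Let $X$ be the union of the sixteen oriented four-manifolds $\partial V/T$.

All levels are even, so $\Z_2$ acts trivially on $\LL|_V$, and it acts trivially on the bundles $\mu_j^{\eta_j}\otimes\C_{-1}$. These five bundles descend to $X$. Together with the principal $T/\Z_2$-bundle they define a map $X\to(\C P^\infty)^6$.

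By the Atiyah--Hirzebruch spectral sequence, the group $\Omega_4^{SO}((\C P^\infty)^6)$ is torsion-free and is detected by the signature and the integrals of products of two classes of degree two. Rationally, our six classes are linear combinations of $u$, $x$ and the classes $\eta_jc_1^T(\mu_j)$. The signature of $X$, and the integral over $X$ of any product of two of the latter classes, is a constant times
\[
\sum_\eta\eta_1\eta_2\eta_3\eta_4\,M(\eta),
\]
where $M$ is a monomial of degree at most two. This sum vanishes, because some $\eta_j$ does not occur in $M$.

Thus $X$ bounds a compact oriented five-manifold $X'$ over which all six bundles extend. By surgery we can make $X'$ connected and simply connected. Over the principal $T/\Z_2$-bundle on $X'$ we then have extensions of $\LL$ and of the normal bundle of $\partial V$. We attach the disc bundle of the latter to the sixteen copies of $U_0$, along a tubular neighborhood of the copies of $\partial V$ in the boundary, and call the result $U$.

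The group $\Z_2$ acts by $-1$ on the new discs, so $U$ satisfies (1) and (2). The equivariant cohomology of $U$ relative to the copies of $U_0$ is $H^j(X',\partial X')\cong H_{5-j}(X')$. It vanishes for $j=4m$, so (3) passes from $U_0$ to $U$.
\end{proof}

\subsection{Closing up the action}\label{closing}
Let $G=\mathrm{Spin}$ in the odd case and $G=SO$ otherwise. Let $u$ and $x$ also denote the generators of the two factors of $\C P^\infty\times\C P^\infty$. We define $B$ as the homotopy fiber of the map
\[
BG\times\C P^\infty\times\C P^\infty\longrightarrow\prod_{m=1}^kK(\Q,4m)
\]
given by the classes $\sigma_m-q_m(x,u)$. These classes are part of a system of polynomial generators of the rational cohomology of the source. Hence
\begin{equation}\label{cohomology B}
H^j(B)=\Q[u,x]^j\qquad\text{for }j\leq4k=2n-2.
\end{equation}
The space $B$ is simply connected. The group $\pi_2(B)$ is finitely generated and maps onto $\pi_2(\C P^\infty\times\C P^\infty)$.

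For an oriented $T$-manifold with an equivariant line bundle, the Borel construction maps to $BSO\times\C P^\infty\times\C P^\infty$ by the tangent bundle, the projection to $BT$ and the line bundle. Condition (3) of Proposition \ref{U} says precisely that this map lifts to $B$. On the orbit space of the free part, such a lift is a $B$-structure. Conversely, a manifold with a $B$-structure is the orbit space of a free $T$-manifold with an equivariant line bundle.

\begin{prop}\label{closed}
After passing to a multiple of the system, there is a closed connected oriented $T$-manifold $M$ of dimension $2n$, with an equivariant line bundle $\LL$, such that the following holds.
\begin{enumerate}
\item The singular set $S$ is a finite union of closed submanifolds of dimension at most six.
\item The fixed point set consists of one copy of each $F_i^\pm$, with the given normal bundles and the given restrictions of $\LL$.
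\item The manifold $Z:=(M\setminus S)/T$ has a $B$-structure $f\colon Z\to B$ which induces its classes $u$ and $x$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a lift $U_T\to B$. It induces a $B$-structure on the closed $(2n-2)$-manifold $N:=\partial U/T$. By \eqref{Kalkman} and Lemma \ref{local}(2),
\[
\int_Nu^{n-1-j}x^j=0\qquad\text{for }0\leq j\leq n-1.
\]
By \eqref{cohomology B} the fundamental class of $N$ vanishes in $H_{2n-2}(B)$. By (S1), finitely many copies of $N$ bound a manifold with $B$-structure. We glue the corresponding free $T$-manifold to the same number of copies of $U$. This gives a closed oriented $T$-manifold $M_0$ with an equivariant line bundle. The maps to $B$ on the two parts fit together, so $M_0$ satisfies condition (3) of Proposition \ref{U}.

For each $i$ and each sign, $M_0$ contains the same number of copies of $F_i^\pm$. We join them into a single sphere by oriented equivariant connected sums at fixed points. These identify the normal representations complex linearly and reverse the orientation of the tangent plane of the sphere. The bundle $\LL$ extends, because its weights at the two points agree. All degrees add up, so the resulting manifold $M$ satisfies (1) and (2) for a multiple of the system.

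Up to equivariant homotopy, the trace of these connected sums arises from $M_0$ by attaching one-cells with trivial action. Its equivariant cohomology relative to $M_0$ is concentrated in odd degrees, for any coefficients. So the classes $\sigma_m^T-q_m(x,u)$, and $w_2^T$ in the odd case, vanish on the trace and hence on $M$. This gives (3). Since $U$ is connected, the singular set lies in one component of $M$, and we discard the other components.
\end{proof}

\subsection{Surgery on the free orbits}\label{surgery}
Let $M$ be as in Proposition \ref{closed}. A surgery on $Z$ that is compatible with the $B$-structure changes $M$ and $\LL$ only away from $S$, and it preserves properties (1)--(3).

The codimension of $S$ is at least $2n-6$. By general position, the map $Z\simeq(M\setminus S)_T\to M_T$ is $(2n-7)$-connected. Since $n\geq7$, we have
\begin{equation}\label{general position}
H_j(Z)\cong H_j(M_T)\qquad\text{for }j\leq n-1.
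\end{equation}

\begin{lemma}\label{restriction}
For $1\leq j\leq k$, the image of $H_T^{2j}(M)$ in $H_T^{2j}(M^T)$ is the image of $\Q[u,x]^{2j}$, and the latter space maps injectively.
\end{lemma}

\begin{proof}
The numbers $a_F$ are distinct and the $\xi_F$ are non-zero. By Hermite interpolation, every element of $H_T^{2j}(M^T)$ becomes $g(x)$ after setting $u=1$, for a unique polynomial $g$ of degree at most $4s-1=n$. This proves injectivity.

Suppose that $\gamma\in H_T^{2j}(M)$ restricts to a polynomial $g$ of degree $e>j$. Then $\gamma x^{n-e}$ has degree less than $2n$, so its integral vanishes. But by \eqref{ABBV} and Lemma \ref{local}(2), this integral is $D$ times the leading coefficient of $g$, a contradiction.
\end{proof}

By Lemma \ref{restriction}, \eqref{cohomology B} and \eqref{general position}, the map $f_*\colon H_j(Z)\to H_j(B)$ is onto for $j\leq n$. Here we use that $H_j(B)=0$ for odd $j\leq n$. Let $K_j$ be the kernel of $f_*$. For $j\leq n-1$ it has finite dimension and is isomorphic to $H_{j+1}(B,Z)$.

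\begin{prop}\label{kill}
After finitely many surgeries on $Z$, the map $f$ is $2$-connected and $K_j=0$ for all $j\leq n-1$.
\end{prop}

\begin{proof}
The groups $\pi_1(Z)$ and $\pi_2(B)$ are finitely generated. By (S2), finitely many surgeries on circles make $f$ a $2$-connected map. The later surgeries preserve this property.

Let $2\leq j\leq n-1$, and suppose that $K_i=0$ for $i<j$ and $K_j\neq0$. We have $2j<2n-1=\dim Z$. By (S3) and (S2) we can perform a surgery on a $j$-sphere that represents a non-zero class $\alpha\in K_j$. Call the result $Z'$. Homology in degrees below $j$ is unchanged. It suffices to show that $H_j(Z')\cong H_j(Z)/\Q\alpha$, for then $\dim K_j$ has dropped by one. For $j\leq n-2$ this is automatic.

Let $j=n-1$. We claim that some class in $H_n(Z)$ has non-zero intersection number with $\alpha$. Choose $\gamma\in H_T^{n-1}(M)$ with $\langle\gamma,\alpha\rangle\neq0$. Every polynomial in $u$ and $x$ evaluates to zero on $\alpha$. By Lemma \ref{restriction} we may therefore subtract such a polynomial from $\gamma$ and assume that $\gamma$ vanishes on $M^T$.

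Since $\dim S/T\leq5<n-1$, formula \eqref{orbit space} gives $H_T^{n-1}(S,M^T)=0$. So $\gamma$ vanishes on $S$, and it comes from
\[
H_T^{n-1}(M,S)\cong H_c^{n-1}(Z)\cong H_n(Z),
\]
where the last isomorphism is Poincar\'e duality. This proves the claim.

Let $Z_0$ be the complement of an open tubular neighborhood of the sphere. In the exact sequence
\[
H_n(Z)\to H_n(Z,Z_0)\cong\Q\to H_{n-1}(Z_0)\to H_{n-1}(Z)\to0,
\]
the first map is the intersection number with $\alpha$, so it is onto. Hence $H_{n-1}(Z_0)\cong H_{n-1}(Z)$. Finally, $H_{n-1}(Z')$ is the quotient of $H_{n-1}(Z_0)$ by the class of a parallel copy of the sphere, and this class corresponds to $\alpha$.
\end{proof}

\begin{prop}\label{result}
The manifold $M$ obtained in Proposition \ref{kill} is a rational $\C P^n$. The first Chern class $x$ of $\LL$ generates $H^2(M;\Z)$, and $\sigma_m(M)=b_mx^{2m}$ for $1\leq m\leq k$. In the odd case $M$ is spin.
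\end{prop}

\begin{proof}
The space $M_T$ is simply connected, and $(u,x)$ maps $\pi_2(M_T)$ onto $\Z^2$. The homotopy sequence of the fibration $M\to M_T\to BT$ shows that $M$ is simply connected and that $x$ takes the value $1$ on some two-sphere in $M$.

By \eqref{general position} we have $H_T^j(M)=\Q[u,x]^j$ for $j\leq n-1$. In these degrees multiplication by $u$ is injective, because the classes are detected on $M^T$. The Gysin sequence of $M\to M_T$ now gives $H^j(M)=\Q[x]^j$ for $j\leq n-1$. In particular $x$ generates $H^2(M;\Z)$.

Poincar\'e duality determines the Betti numbers in degrees above $n$. As $n$ is odd, the Euler characteristic of $M$ is $n+1-\dim H^n(M)$. It also equals $\chi(M^T)=4s=n+1$, so $H^n(M)=0$. By \eqref{ABBV} and Lemma \ref{local}(2) we have $\int_Mx^n=D\neq0$. Hence $H^*(M)=\Q[x]/(x^{n+1})$.

Since $M$ has no odd rational cohomology, $H_T^*(M)$ is a free $\Q[u]$-module and injects into $H_T^*(M^T)$. By Lemma \ref{local}(1) we get $\sigma_m^T=q_m(x,u)$ on $M$. Setting $u=0$ gives $\sigma_m(M)=b_mx^{2m}$.

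In the odd case $Z$ is spin, and hence so is $M\setminus S$. The codimension of $S$ is greater than two, so $M$ is spin.
\end{proof}

\subsection{Proofs of the main results}\label{proofs}
Every action constructed above is effective, because $1$ is a weight.

\begin{proof}[Proof of Theorem \ref{main seven}]
By Newton's identities, the class $1+\beta_1x^2+\beta_2x^4+\beta_3x^6$ corresponds to power sums $\sigma_m=b_mx^{2m}$ with $b_1,b_2,b_3\in\Q$. Choose a system with these leading coefficients by Proposition \ref{data seven}, and apply Propositions \ref{closed}, \ref{kill} and \ref{result}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main spin}]
The conditions $p_1=-\rho x^2$ and $p_m=0$ for $1<m<s$ say that $b_m=(-\rho)^m$ for $m<s$. Prescribing $p_s,\dots,p_{2s-2}$ then amounts to prescribing $b_s,\dots,b_{k-1}$. Choose a system by Proposition \ref{data spin}, and apply Propositions \ref{closed}, \ref{kill} and \ref{result}.
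\end{proof}

\begin{proof}[Proof of Corollary \ref{main corollary}]
In both cases $H^*(X)=\Q[x]/(x^8)\oplus H^7(X)$, where $x$ generates $H^2(X;\Z)$; for complete intersections see \cite[Section 2]{DW}. The class $x$ annihilates $H^7(X)$, and the cup product on $H^7(X)$ is a symplectic form, say of rank $2g$. So the ring is determined by $g$, up to an isomorphism fixing $x$. The Pontryagin class of $X$ is a polynomial in $x$. Let $M_1$ be a manifold with this Pontryagin class, as given by Theorem \ref{main seven}.

The tangent representation at a fixed point of $M_1$ can be written as $\R^2\oplus E_1\oplus E_2$, where $E_1$ and $E_2$ are complex representations of dimension three. The same representation occurs at the fixed points of
\[
S(\R^2\oplus E_1)\times S(\R^2\oplus E_2)\cong S^7\times S^7.
\]
Let $M$ be the equivariant connected sum of $M_1$ with $g$ copies of this product. This operation changes neither the even cohomology nor the Pontryagin classes, and it adds a symplectic space of rank $2g$ in degree seven.
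\end{proof}

\end{document}
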